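# An elementary proof of Saji's criterion for $D_4^\pm$ singularities of wave fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saji proved that a wave front in $\mathbb R^3$ has a $D_4^\pm$ singularity exactly when its differential vanishes and its signed area density has a nondegenerate Hessian. We prove this by four explicit changes of coordinates, treating both signs at once. Beyond calculus, the proof uses only the Morse lemma, Whitney's lemma on even functions and Borel's lemma.

## 1. Introduction

All maps are $C^\infty$ germs at the origin. A map $f:(\mathbb R^2,0)\to(\mathbb R^3,0)$ is a *front* if there is a unit vector field $\nu$ along $f$ such that $\langle df,\nu\rangle=0$ and $(f,\nu)$ is an immersion. Its *signed area density* is
$$\lambda=\det(f_u,f_v,\nu).$$
Two maps are *equivalent* if they differ by diffeomorphisms of the source and target. A map equivalent to
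$$(u,v)\mapsto(uv,\ u^2+3\varepsilon v^2,\ u^2v+\varepsilon v^3) \tag{1}$$
is a *$D_4^+$ singularity* if $\varepsilon=1$, and a *$D_4^-$ singularity* if $\varepsilon=-1$.

**Theorem** (Saji [S1, Theorem 1.1]). *A front $f:(\mathbb R^2,0)\to(\mathbb R^3,0)$ is a $D_4^+$ (resp. $D_4^-$) singularity if and only if*

- (a) $df_0=0$, *and*
- (b) $\det\operatorname{Hess}\lambda(0)<0$ *(resp. $>0$).*

### Previous work

The only earlier proof I know is Saji's. It realizes the image of $f$ as the discriminant of the three-parameter family $\langle f-\mathbf x,\nu\rangle$, $\mathbf x\in\mathbb R^3$. This family is not versal, so the proof passes to a four-parameter unfolding and then takes a section. It relies on four results:

1. the finite determinacy of $u^3\pm uv^2$;
2. the $\mathcal K$-versality theorem, which rests on the Malgrange preparation theorem;
3. Zakalyukin's normal form for a function under diffeomorphisms preserving a discriminant [Z, Theorem 1.4];
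4. Zakalyukin's theorem that a diffeomorphism between wave front sets yields an equivalence of their generating families [Z, §1.1].

The later papers [S2, S3] find normal forms under isometries of the target, starting from suitably adapted coordinates. They do not reprove the criterion, and [S3] quotes it from [S1].

### What is new

We prove the whole theorem, in both directions and for both signs, without any of these four results. The proof uses no unfoldings, no preparation theorem and no integration of vector fields. It constructs the source and target diffeomorphisms directly. The separate criterion for fronts in $\mathbb R^4$ [S1, Theorem 2.3] is neither used nor reproved.

The idea is easiest to see for $D_4^+$. The singular set consists of two crossing curves. Each maps to an ordinary cusp, and a cusp lies on a smooth surface. Make these two surfaces coordinate planes. Their equations then pull back to squares, so $f=(p^2,q^2,z)$ in suitable coordinates $p,q$. Splitting $z$ into even and odd parts reduces it to $p^3+q^3$. For $D_4^-$ the same argument works with $q=\bar p$.

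Some ingredients are familiar. Recognizing singularities by division and Whitney's lemma is a standard method in corank one; see [USY]. The parity splitting for maps $(p^2,q^2,z)$ comes from the study of double folds [MN]. Viewing $\lambda$ as a generator of the ideal of minors follows [I, §2]. Up to linear changes, our model (2) below is the one used in [S2, S3].

### Results quoted

Besides Taylor's formula and the inverse function theorem, we use three classical facts.

- **Morse lemma** [M, Lemma 2.2]. A real function on $(\mathbb R^2,0)$ that vanishes at $0$ and has a nondegenerate critical point there equals $\pm s^2\pm t^2$ in suitable coordinates $s,t$.
- **Whitney's lemma** [W]. A smooth function $g(s,t)$ that is even in $s$ equals $G(s^2,t)$ with $G$ smooth. Applied twice, this shows that a function even in each variable is a smooth function of $(s^2,t^2)$.
- **Borel's lemma** [BL, Chapter 4]. Every formal power series in finitely many real variables is the Taylor series of a smooth function.

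Whitney's lemma is needed only for $D_4^+$, and Borel's only for $D_4^-$.

## 2. One notation for both signs

We work with a real plane $\Pi\subset\mathbb C^2$, specified in the table below. A *chart* is a diffeomorphism $(p,q):(\mathbb R^2,0)\to(\Pi,0)$. Taylor series are written in $p$ and $q$. The symbol $O(k)$ denotes a term whose Taylor series starts in degree at least $k$.

| | Case $+$ | Case $-$ |
|---|---|---|
| $\Pi$ | $\mathbb R^2$ | $\{(w,\bar w):w\in\mathbb C\}$, so $q=\bar p$ |
| functions | smooth, real valued | smooth, complex valued |
| $\partial_p,\ \partial_q$ | partial derivatives | Wirtinger derivatives $\partial_p,\ \partial_{\bar p}$ |
| $g\vert_{p=0}$ | the function $g(0,q)$ | the formal series in $q$ obtained by putting $p=0$ in the Taylor series of $g$ |

In both cases $g\mapsto g|_{p=0}$ respects sums, products and $\partial_q$. We define $g|_{q=0}$ likewise. Roots of a function with value $1$ at the origin are principal roots.

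We write maps into $\Pi\times\mathbb R\cong\mathbb R^3$ as $(x,y,z)$. We often make a construction for $p,x$ and then make it **symmetrically** for $q,y$. In Case $+$ this means repeating it with the letters exchanged. In Case $-$ it means taking its complex conjugate. Thus all our coordinate changes preserve $\Pi$ and are real diffeomorphisms.

Our model in both cases is
$$F:\Pi\to\Pi\times\mathbb R,\qquad F(p,q)=(p^2,\ q^2,\ p^3+q^3). \tag{2}$$
It is linearly equivalent to (1). Indeed, take $\omega$ with $\omega^2=\varepsilon/3$, and put $p=v+\omega u$ and $q=v-\omega u$. Then (1) equals
$$\Big(\frac{p^2-q^2}{4\omega},\ \ \frac{3\varepsilon}{2}(p^2+q^2),\ \ \frac{\varepsilon}{2}(p^3+q^3)\Big).$$

## 3. Necessity

Let $J(f)$ be the ideal of functions generated by the $2\times2$ minors of the Jacobian matrix of $f$. By the chain rule, it does not depend on the coordinates in the source or target. For a front we have $f_u\times f_v=\lambda\nu$ with $\nu\ne0$, so
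$$J(f)=(\lambda). \tag{3}$$

Suppose $f=T\circ F(p,q)$ for a chart $(p,q)$ and a diffeomorphism $T$. Since $dF_0=0$, condition (a) holds.

The minors of $F$ are $4pq$, $6pq^2$ and $-6p^2q$, so $(\lambda)=(pq)$. As $pq\neq0$ on a dense set, it follows that $\lambda=e\,pq$ with $e$ real and $e(0)\ne0$. Hence $\operatorname{Hess}\lambda(0)=e(0)\operatorname{Hess}(pq)(0)$. This is nondegenerate and indefinite in Case $+$. It is definite in Case $-$, where $pq=|p|^2$. This proves (b). ∎

## 4. Two lemmas of calculus

A function is *flat* if its Taylor series at $0$ vanishes. In Case $-$ we use the following observation.

> **(F)** If $r$ is flat, then $r/p^n$ is smooth and flat for every $n$. If $r$ is also even under $p\mapsto-p$, then $r$ is a smooth function of $w=p^2$.

Indeed, away from $0$, every derivative of $r/p^n$ or of $w\mapsto r(\sqrt w)$ is a finite linear combination of derivatives of $r$ multiplied by powers of $1/p$ and $1/\bar p$. These all tend to $0$ at the origin, so the extension by zero is smooth and flat.

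**Lemma 1.** *If $g|_{p=0}=0$ and $g_p|_{p=0}=0$, then $g=p^2e$ with $e$ smooth.*

*Proof.* In Case $+$ this is Taylor's formula. In Case $-$ the Taylor series of $g$ is divisible by $p^2$. By Borel's lemma, $g=p^2e_1+r$ with $e_1$ smooth and $r$ flat. By (F) we may take $e=e_1+r/p^2$. ∎

**Lemma 2.** *Let $z$ be real valued, with $z_p|_{p=0}=0$ and $z_q|_{q=0}=0$. Then*
$$z=a+b\,p^3+c\,q^3+k\,p^3q^3, \tag{4}$$
*where $a,b,c,k$ are smooth functions of $(p^2,q^2)\in\Pi$, the functions $a,k$ are real, and $(b,c)$ takes values in $\Pi$.*

*Proof. Case $+$.* Split $z$ into four parts, each even or odd in $p$ and even or odd in $q$. The hypothesis is preserved by $p\mapsto-p$ and by $q\mapsto-q$, so each part satisfies it.

A part $g$ that is odd in $p$ has $g=g_{pp}=0$ on $p=0$ by oddness, and $g_p=0$ there by hypothesis. So it is divisible by $p^3$. The same holds for $q$. The four parts are therefore divisible by $1$, $p^3$, $q^3$ and $p^3q^3$ respectively. The quotients are even in each variable, and Whitney's lemma gives (4).

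*Case $-$.* By hypothesis, the Taylor series of $z$ has no monomial $p^iq^j$ with $i=1$ or $j=1$. Every exponent other than $1$ has the form $2n$ or $2n+3$ with $n\geq0$. So (4) can be solved in formal series, and by Borel's lemma it holds with smooth coefficients up to a flat error $r$.

Write $r=r_0+r_1$, with $r_0$ even and $r_1$ odd under $p\mapsto-p$. By (F), both $r_0$ and $r_1/p^3$ are smooth functions of $p^2$. Adding them to $a$ and $b$ makes (4) exact. Averaging (4) with its complex conjugate makes $a,k$ real and $c=\bar b$. ∎

## 5. Sufficiency

Let $f$ be a front satisfying (a) and (b). We use Case $+$ if $\det\operatorname{Hess}\lambda(0)<0$, and Case $-$ otherwise.

### Step 1. The leading terms

*We arrange that $f=(x,y,z)$ satisfies*
$$x=p^2+O(3),\quad y=q^2+O(3),\quad z=p^3+q^3+O(4),\quad J(f)=(pq). \tag{5}$$

By (a), $\lambda=O(2)$. By (b) and the Morse lemma, there are coordinates in which $\lambda=(s+t)(s-t)$ in Case $+$, and $\lambda=\pm(s+it)(s-it)$ in Case $-$. So $\lambda=\pm pq$ for some chart, and $J(f)=(pq)$ by (3).

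Rotate the target so that $\nu(0)=(0,0,1)$. Then
$$df_3=m\,df_1+n\,df_2,\qquad (m,n)=-(\nu_1,\nu_2)/\nu_3 .$$
Since $(f,\nu)$ is an immersion and $df_0=0$, the map $\nu$ is an immersion. Hence the linear parts $m_1p+m_2q$ of $m$ and $n_1p+n_2q$ of $n$ are independent. Put
$$x=m_1f_1+n_1f_2,\qquad y=m_2f_1+n_2f_2,\qquad z=f_3 .$$
In Case $-$ we have $y=\bar x$, because $m$ and $n$ are real. So in both cases we have applied a linear isomorphism $\mathbb R^3\to\Pi\times\mathbb R$. Since $df=O(1)$,
$$dz=p\,dx+q\,dy+O(3).$$

Thus $z=O(3)$. Its cubic part $z_3$ and the quadratic parts $x_2,y_2$ of $x,y$ satisfy
$$dz_3=p\,dx_2+q\,dy_2. \tag{6}$$
Applying $d$ gives $\partial_qx_2=\partial_py_2$, so we can write
$$x_2=\alpha p^2+2\beta pq+\gamma q^2,\qquad y_2=\beta p^2+2\gamma pq+\delta q^2 .$$

The Jacobian $x_py_q-x_qy_p$ is a nonvanishing function times $\partial(f_1,f_2)/\partial(u,v)=\lambda\nu_3$. Its quadratic part
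$$4\big[(\alpha\gamma-\beta^2)p^2+(\alpha\delta-\beta\gamma)pq+(\beta\delta-\gamma^2)q^2\big]$$
is therefore a nonzero multiple of $pq$. So $\alpha\gamma=\beta^2$, $\beta\delta=\gamma^2$ and $\Delta:=\alpha\delta-\beta\gamma\neq0$. Then
$$\beta\Delta=\gamma(\alpha\gamma-\beta^2)=0,\qquad \gamma\Delta=\beta(\beta\delta-\gamma^2)=0 .$$
Hence $\beta=\gamma=0$ and $\alpha\delta\ne0$. By (6), $z_3=\frac23(\alpha p^3+\delta q^3)$.

Choose $\rho$ with $\rho^3=2\alpha/3$, taking $\rho$ real in Case $+$. Replace $p$ by $\rho p$ and $x$ by $\rho^2x/\alpha$, and treat $q,y$ symmetrically. This gives (5). The rest of the proof uses only (5).

### Step 2. Putting the cusps in coordinate planes

*We arrange that, in addition, $x|_{p=0}=0$ and $y|_{q=0}=0$.*

By (5), $y|_{p=0}=q^2h(q)$ with $h(0)=1$. Use $t=q\sqrt{h(q)}$ as a parameter. Splitting into even and odd parts in $t$ gives
$$x|_{p=0}=A(t^2)+t^3B(t^2),\qquad y|_{p=0}=t^2,\qquad z|_{p=0}=C(t^2)+t^3D(t^2).$$
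In Case $+$ the functions $A,B,C,D$ are smooth by Whitney's lemma. In Case $-$ they are formal series. By (5), $D(0)=1$, and $A,A',C,C'$ vanish at $0$.

Let $(X,Y,Z)$ be the coordinates on $\Pi\times\mathbb R$, and put
$$G(Y,Z)=A(Y)+\frac{B(Y)}{D(Y)}\big(Z-C(Y)\big)=B(0)Z+O(2).$$
In Case $-$, use Borel's lemma to replace $G$ by a smooth function on $\mathbb C\times\mathbb R$ with this Taylor series. In both cases, substitution gives
$$\big(x-G(y,z)\big)\big|_{p=0}=0,\qquad G(y,z)=O(3).$$

Define $\tilde G(X,Z)$ symmetrically. The map
$$(X,Y,Z)\mapsto\big(X-G(Y,Z),\ Y-\tilde G(X,Z),\ Z\big)$$
is a diffeomorphism germ of $\Pi\times\mathbb R$, since its linear part is a shear. Composing $f$ with it preserves (5) and gives $x|_{p=0}=0$ and $y|_{q=0}=0$.

### Step 3. Taking square roots

*We arrange that, in addition, $x=p^2$ and $y=q^2$.*

Since $x|_{p=0}=0$, also $x_q|_{p=0}=0$. The minor $x_py_q-x_qy_p$ is divisible by $p$, so
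$$x_p|_{p=0}\cdot y_q|_{p=0}=0 .$$
But $y_q|_{p=0}=2q+O(2)$, so $x_p|_{p=0}=0$. By Lemma 1, $x=p^2e$, and $e(0)=1$ by (5). Symmetrically, $y=q^2\tilde e$ with $\tilde e(0)=1$.

Take $(p\sqrt e,\ q\sqrt{\tilde e})$ as the new chart. This change is tangent to the identity and preserves the ideal $(pq)$. So (5) still holds, and now
$$f=(p^2,\ q^2,\ z).$$

### Step 4. The last component

The minors $2pz_q$ and $-2qz_p$ lie in $J(f)=(pq)$. So $q$ divides $z_q$ and $p$ divides $z_p$. Lemma 2 gives
$$z=a+b\,p^3+c\,q^3+k\,p^3q^3,$$
where $a,b,c,k$ are smooth functions of $(x,y)=(p^2,q^2)$. Comparing with (5) gives $a(0)=0$ and $b(0)=c(0)=1$.

Define a chart by $P=p\,b^{1/3}$ and $Q=q\,c^{1/3}$, and put
$$(X,Y,Z)=F(P,Q)=(P^2,\ Q^2,\ P^3+Q^3).$$
Then $(X,Y)=\psi(x,y)$, where
$$\psi(x,y)=\big(x\,b(x,y)^{2/3},\ y\,c(x,y)^{2/3}\big).$$
Since $d\psi_0$ is the identity, $\psi$ is a diffeomorphism germ of $\Pi$. Moreover,
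$$bp^3+cq^3=Z,\qquad 2bc\,p^3q^3=2P^3Q^3=Z^2-X^3-Y^3 .$$
Therefore $f=T\circ F(P,Q)$, where
$$T(X,Y,Z)=\Big(\psi^{-1}(X,Y),\ \ Z+a+\frac{k}{2bc}\,\big(Z^2-X^3-Y^3\big)\Big)$$
and $a,b,c,k$ are evaluated at $\psi^{-1}(X,Y)$.

The last component of $T$ is real, because $a$, $k$, $bc$ and $X^3+Y^3$ are real. Its $Z$-derivative at $0$ is $1$, so $T$ is a diffeomorphism germ of $(\Pi\times\mathbb R,0)$. Thus $f$ is equivalent to $F$, and hence to (1) with the corresponding sign. This completes the proof of the Theorem. ∎
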